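\documentclass{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{A short proof that triangulated zebra planes are convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A zebra surface has slopes and angles but no lengths, and its geodesics are called trails.
Hooper, Valdez and Weiss proved that if such a surface is triangulated by saddle connections,
then homotopy classes of arcs and of closed curves are represented by trails. We give a short
proof from the definitions. An arc is straightened by flipping edges of the triangulation, and
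the process stops because a nonnegative function of its angles drops by at least $\pi$ at each
step. The same function straightens closed curves.
\end{abstract}

\maketitle

\section{Introduction}

A half-translation surface carries a metric and, for each slope, a foliation by parallel lines.
A dilation surface keeps the foliations and loses the metric. Hooper, Valdez and Weiss \cite{HVW}
went further and kept nothing but the foliations.

\begin{definition}
A {\em zebra surface} is an oriented topological surface with one singular foliation for each
slope. The foliations share their singularities, and the leaves issuing from any given point fill
a neighborhood of it just as the rays from a point of a half-translation surface do.
\end{definition}

Angles make sense on a zebra surface, and so does the local condition that defines a geodesic.
Existence of geodesics is harder, since there is no length to minimize and no smooth structure.
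We show that a simple function of the angles of a path can take the place of length.

\subsection{Main results}
A {\em zebra plane} is a zebra surface homeomorphic to $\R^2$ whose singularities all have total
angle at least $3\pi$. A {\em trail} follows leaves and turns only at singularities, where it
leaves an angle of at least $\pi$ on both sides. A zebra plane is {\em convex} if any two distinct
points are joined by an arc of a trail. A {\em leaf triangulation} has the singularities as its
vertices and saddle connections as its edges. Our main goal is the following result,
which is \cite[Theorem 1.2]{HVW}.

\begin{theorem}\label{thm:convex}
Every zebra plane that admits a leaf triangulation is convex.
\end{theorem}

The proof rests on one observation. For a polygonal path $\gamma$ with angles $\lambda_i$ on its
left, put
\[
\Phi(\gamma)=\sum_i (2\pi-\lambda_i)_+, \qquad \text{where } t_+=\max(t,0).
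\]
Suppose one of these angles is $\beta<\pi$, and pull the path tight across that corner. The corner
disappears, which lowers $\Phi$ by $2\pi-\beta$. The new path may catch on singularities, but each
of them has total angle at least $3\pi$, and it follows that all the other changes raise $\Phi$ by
at most $\pi-\beta$. So $\Phi$ drops by at least $\pi$, and this can happen only finitely often.

The same observation produces closed trails. A connected zebra surface $S$ is covered by a zebra
plane, its {\em pole-resolved universal (PRU) cover}. Here a {\em pole} is a singularity of angle
$\pi$. Conjugacy classes in the deck group are called {\em PR free homotopy classes}, and the class
of a small loop around a pole is {\em polar}. If there are no poles, these are the universal cover
and the usual free homotopy classes.

\begin{theorem}\label{thm:closed}
Suppose the PRU cover of $S$ is convex, as it is when $S$ has a leaf triangulation. Then every
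nontrivial, non-polar PR free homotopy class contains a closed trail. Either this closed trail is
the only one in its class, or the class contains closed leaves (possibly traversed several times).
\end{theorem}

The existence statement is \cite[Theorem 1.3(1)]{HVW}. We do not revisit the finer description of
cylinders in that theorem, or the construction of triangulations in \cite[Theorem 1.6]{HVW}.

\subsection{Contexts}

\subsubsection{Zebra surfaces}
The only earlier proof of Theorem~\ref{thm:convex} that we know is the one in \cite[\S\S 2--8]{HVW}.
It develops zebra surfaces with boundary and a surgery theorem, and uses them to foliate polygons.
It then studies the foliation by all trails from a point, proves that trail arcs depend continuously
on their endpoints, and spreads that foliation over the triangulation by an induction organized with
a queue. We need none of these steps.

We do share the elementary starting point of \cite{HVW}. The facts in Sections~\ref{sect:formal}
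and~\ref{sect:basic} are versions of results in \cite[\S\S 2--3]{HVW}, and we reprove them by
essentially the same methods. Proposition~\ref{prop:fan} is a case of \cite[Corollary 6.3]{HVW}.
The first step of its proof follows \cite[Lemma 6.2]{HVW}. The second is a short limit argument
that replaces the Burp Lemma \cite[Lemma 6.1]{HVW}, and no surgery is required.

\subsubsection{Polyhedral surfaces}
Clearing a corner of a path by edge flips, as in Lemma~\ref{lem:flip}, is the FlipOut step of Sharp
and Crane \cite{SC}, a relative of Graham's convex hull scan \cite{Gr}. They work on finite Euclidean
meshes, where the step shortens the path. Straightening a path one piece at a time is in the spirit
of the funnel algorithm \cite{LP,HS}. What we add is the function $\Phi$, which gives termination
without length or compactness.

\subsubsection{Noncompact cone surfaces}
For a complete Euclidean cone surface with cone angles above $2\pi$, geodesics in the universal cover
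come from the Cartan--Hadamard theorem \cite{BH}. Our argument does not need completeness. In
Section~\ref{sect:cone} we note that it proves the convexity assertion of \cite[Conjecture 1.9]{HVW}.

\subsection{Outline of paper}
Section~\ref{sect:formal} gives the definitions and the Gauss--Bonnet formula, and
Section~\ref{sect:basic} collects three basic lemmas. Section~\ref{sect:fan} shows that a vertex of a
convex polygon can be joined to every other point of it, which is what allows us to flip edges.
Theorems~\ref{thm:convex} and~\ref{thm:closed} are proved in Sections~\ref{sect:convex}
and~\ref{sect:closed}. Beyond plane topology, the only result quoted in the proof of
Theorem~\ref{thm:convex} is the Euler--Poincar\'e formula.

\section{Formal definitions}\label{sect:formal}

\subsection{Zebra planes}
We record a slope by its angle with the horizontal, so slopes lie in $\R/\pi\Z$. For $n\ge 0$, let
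$\Pi_n$ be the Euclidean cone of angle $(n+2)\pi$, viewed as a branched cover of $\R^2/\pm1$.

Let $Z$ be an oriented surface homeomorphic to $\R^2$, and let $\alpha:Z\to\Z_{\ge0}$ have closed
discrete support $\Sigma$. Points of $\Sigma$ are {\em singular} and other points are {\em regular}.
A {\em singular foliation} is a topological foliation of $Z\smallsetminus\Sigma$ that is modeled near
each $z\in Z$ on the horizontal foliation near the apex of $\Pi_{\alpha(z)}$. A {\em prong} at $z$ is
the germ of an arc of a leaf ending at $z$. The $\alpha(z)+2$ prongs cut a suitable neighborhood of
$z$ into {\em half-boxes} $(-1,1)\times[0,1)$, foliated by the level sets of the second coordinate,
the {\em height}. At a regular point the two half-boxes form a {\em flow box}.

A {\em zebra plane} is a family of singular foliations $\sF_m$, $m\in\R/\pi\Z$, with the same
function $\alpha$, such that every point $z$ has a {\em stellar neighborhood}. This is an open
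neighborhood with an orientation-preserving homeomorphism onto $\Pi_{\alpha(z)}$ taking $z$ to the
apex, under which each ray of slope $m$ corresponds to an arc of a leaf of $\sF_m$, and every prong
at $z$ comes from such a ray. Stellar neighborhoods can be taken arbitrarily small.

The prongs of all slopes at $z$ thus form a circle of length $(\alpha(z)+2)\pi$, the {\em total angle}
at $z$. We measure angles in this circle. Turning counterclockwise through $\theta$ adds $\theta$ to
the slope. Reversing the orientation and negating all slopes gives another zebra plane, so left and
right play symmetric roles.

\subsection{Paths and trails}
A {\em segment} $[a,b]$ is an embedded compact arc whose interior $(a,b)$ lies in a leaf. Only its
endpoints can be singular. A {\em path} $\gamma=v_0v_1\dots v_n$ is a concatenation of segments
$[v_{i-1},v_i]$. At an interior vertex $v_i$ it has a {\em left angle} $\lambda_i$ and a
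{\em right angle} $\rho_i$, whose sum is the total angle at $v_i$. The {\em defect} of $\gamma$ is
\[
D(\gamma)=\sum_i\big(\pi-\min(\lambda_i,\rho_i)\big)_+ .
\]
A {\em trail arc} is a path of defect zero. These are the compact arcs of trails of
\cite[\S 3.4]{HVW}. A {\em polygon} is the closed disk bounded by a simple closed path.

Triangulations are edge-to-edge and locally finite, as usual, and their edges are segments.
A {\em leaf triangulation} is one with vertex set $\Sigma$.

\subsection{Transversality and Gauss--Bonnet}

\begin{lemma}\label{lem:transverse}
In a flow box or half-box of $\sF_m$, the height is strictly monotone along any segment whose slope
is not $m$.
\end{lemma}

\begin{proof}
At an interior point of the segment, its two prongs are separated by the two prongs of $\sF_m$. So the
segment crosses the leaf of $\sF_m$ there, and the height has no local extremum. A continuous function
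on an interval with no interior local extremum is strictly monotone.
\end{proof}

We use the Euler--Poincar\'e formula in the following form. If a foliation of the sphere has finitely
many singularities, each a standard $k$-pronged singularity with $k\ge1$ or a center ($k=0$), then
$\sum(2-k)=4$. This is the Poincar\'e--Hopf theorem for foliations; see \cite[Proposition 5.1]{FLP},
whose proof applies to all $k\geq 0$.

\begin{proposition}[Gauss--Bonnet]\label{prop:GB}
If a polygon $P$ has interior angles $\theta_i$, then
\begin{equation}\label{eq:GB}
\sum_i(\pi-\theta_i)=2\pi+\pi\sum_{z\in P^\circ}\alpha(z).
\end{equation}
In particular, the angles of a triangle add up to $\pi$.
\end{proposition}

\begin{proof}
Let $m$ differ from the slopes of the sides, and let $k_i(m)$ be the number of prongs of slope $m$ that
point into $P$ at the $i$th vertex. By Lemma~\ref{lem:transverse}, in each box of $\sF_m$ the sides are
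graphs over the height coordinate. Doubling $P$ therefore gives a foliated sphere, in which the $i$th
vertex has $2k_i(m)$ prongs and each interior singularity appears twice. The Euler--Poincar\'e formula
gives
\[
\sum_i\big(1-k_i(m)\big)=2+\sum_{z\in P^\circ}\alpha(z).
\]
Integrating over $m\in\R/\pi\Z$ gives \eqref{eq:GB}, because $\int k_i(m)\,dm=\theta_i$. For a triangle
the angle sum is $\pi-\pi\sum\alpha(z)$. This is positive, so it equals $\pi$.
\end{proof}

\section{Basic observations}\label{sect:basic}

\begin{lemma}[No monogons or bigons]\label{lem:bigon}\leavevmode
\begin{enumerate}
\item A path of defect less than $\pi$ is embedded.
\item Two trail arcs with the same endpoints coincide. Hence two segments meet at most once if they
have different slopes, or if they leave a common endpoint along different prongs.
\item If a path $avb$ has an angle in $(0,\pi)$ at $v$, then a trail arc from $a$ to $b$ meets it only
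at $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) All angles are positive, so the path is locally injective. A first self-intersection would close up
a polygon. The closing vertex contributes less than $\pi$ to the left side of \eqref{eq:GB}, and the
other vertices together contribute at most the defect. But the right side is at least $2\pi$.

(2) Otherwise a subarc of each would bound a polygon with at most two angles less than $\pi$. This again
contradicts \eqref{eq:GB}.

(3) If the trail arc meets $[a,v]$ at a point other than $a$, then by (2) it begins along $[a,v]$. It
cannot turn before $v$, and $b\notin[a,v]$, so it passes through $v$. By (2) it equals $avb$, which is
not a trail arc. The same argument applies to $[v,b]$.
\end{proof}

\begin{lemma}\label{lem:exit}
A leaf, followed in one direction, either ends at a singularity or leaves any given compact set.
\end{lemma}

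\begin{proof}
Suppose a half-leaf does neither. Then it has an accumulation point. If this point is singular, the
half-leaf enters and exits a small disk around it infinitely often. So in any case there is a regular
accumulation point $z$. The leaf is not closed, by Lemma~\ref{lem:bigon}(1), so it crosses a flow box at
$z$ at infinitely many heights tending to that of $z$. By Lemma~\ref{lem:transverse}, it meets a segment
of another slope through $z$ more than once. This contradicts Lemma~\ref{lem:bigon}(2).
\end{proof}

\begin{lemma}[Parallel segments]\label{lem:parallel}
Let $\sigma$ be a path from $q$ to $e$ whose left angles all equal $\pi$, and let $m$ be its slope. Let
$[q,d]$ and $[e,f]$ leave $\sigma$ on its left, making angles in $(0,\pi)$ with it. Then segments
$[d',e']$ of slope $m$ match the points $d'\in(q,d)$ near $q$ with the points $e'\in(e,f)$ near $e$. As
$d'\to q$, the polygon between $\sigma$ and $[d',e']$ shrinks to $\sigma$.
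\end{lemma}

\begin{proof}
Cover $\sigma$ by finitely many small half-boxes of $\sF_m$ lying on its left. By the assumption on
angles, the half-boxes at $q$ and $e$ contain initial pieces of $[q,d]$ and $[e,f]$. The height increases
strictly along these pieces by Lemma~\ref{lem:transverse}. Now follow the leaves of small positive height
from each half-box to the next.
\end{proof}

\section{Foliating convex polygons}\label{sect:fan}

The definitions do not say that a long leaf depends continuously on its slope. The next result is the
one place where we must deal with this.

\begin{proposition}\label{prop:fan}
Let $P$ be a polygon with no interior singularities whose interior angles are all less than $\pi$, and
let $q$ be a vertex. Then every other point $p\in P$ is joined to $q$ by a segment that lies in a side at
$q$ or has its interior in $P^\circ$.
\end{proposition}

\begin{proof}
Let $C_0$ and $C_\omega$ be the sides at $q$, where $\omega<\pi$ is the interior angle, measured
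counterclockwise from $C_0$. For $0<\theta<\omega$, follow the prong at angle $\theta$ from $C_0$ until it
first meets $\partial P$, as it must by Lemma~\ref{lem:exit}. Call this segment $C_\theta$. By
Lemma~\ref{lem:bigon}, two of these segments meet only at $q$. Each cuts $P$ into a left and a right part,
and the left part shrinks as $\theta$ grows. Suppose that $p$ lies on no $C_\theta$.

\smallskip
{\bf Step 1. A parallel segment that is always crossed.}
The point $p$ is to the left of $C_0$ and to the right of $C_\omega$. Let $\theta$ be the parameter at
which the side changes. By symmetry we may assume that $p$ is to the left of $C_\theta=[q,e]$. Then
$\theta<\omega$, and $p$ is to the right of $C_\varphi$ for all $\varphi>\theta$.

At both $q$ and $e$, the boundary of $P$ leaves $C_\theta$ on its left at an angle in $(0,\pi)$.
Lemma~\ref{lem:parallel} gives a segment $\ell=[d',e']$ parallel to $C_\theta$ that cuts off a thin
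quadrilateral $Q=qee'd'\subset P$ not containing $p$. For $\theta<\varphi<\omega$, the segment $C_\varphi$
must meet $\ell$. Otherwise it would stay in $Q$, and so would the part of $P$ between $C_\theta$ and
$C_\varphi$, which contains $p$. Let $x_\varphi$ be the unique point of $C_\varphi\cap\ell$.

\smallskip
{\bf Step 2. The limit of the crossings.}
As $\varphi$ decreases to $\theta$, the point $x_\varphi$ moves strictly monotonically along $\ell$
towards $e'$. So it converges to some $x\in\ell$. Let $U$ be a stellar neighborhood of $x$ that misses
$q$. Fix $\varphi$ so close to $\theta$ that $[x_\varphi,x]\subset U$, and fix $z\in(q,x_\varphi)$ so
close to $x_\varphi$ that $[z,x_\varphi]\subset U$. A ray of $U$ joins $x$ to $z$. By
Lemma~\ref{lem:bigon}(3) we obtain a triangle $\Delta=zxx_\varphi$. It lies in the disk $U$, and it
adjoins $\ell$ on the same side as $Q$. Let $\eta>0$ be its angle at $x$.

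Let $\theta<\psi<\varphi$. The segment $C_\psi$ starts outside $\Delta$ and arrives at
$x_\psi\in(x_\varphi,x)$ from inside $\Delta$. It misses $[z,x_\varphi]\subset C_\varphi$ and meets
$\ell$ only once, so it crosses the third side at a point $y\in(z,x)$. The triangle $yxx_\psi$ has angle
$\eta$ at $x$. The slope of $C_\psi$ exceeds that of $\ell$ by $\psi-\theta$, so its angle at $x_\psi$ is
$\pi-(\psi-\theta)$. The angle sum is $\pi$, and hence $\eta<\psi-\theta$. This fails when $\psi$ is close
to $\theta$.
\end{proof}

\section{Convexity of triangulated zebra planes}\label{sect:convex}

\subsection{Shortcuts}
Let $avb$ be a path with left angle $\beta\in(0,\pi)$ at $v$. A {\em shortcut} for it is a path
$aw_1\dots w_{k-1}b$, with $k\ge1$, that together with $avb$ bounds a polygon $P$ whose interior angle at
each $w_i$ is at least $\pi$. Write these angles as $\pi+t_i$, and let $\theta_a,\theta_v,\theta_b$ be the
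other three. Then \eqref{eq:GB} reads
\[
\pi-\theta_v=\theta_a+\theta_b+\sum_i t_i+\pi\sum_{z\in P^\circ}\alpha(z).
\]
Thus $\theta_v<\pi$. So $P$ lies on the left of $avb$, we have $\theta_v=\beta$, and the last sum
vanishes. This leaves
\begin{equation}\label{eq:shortcut}
\theta_a+\theta_b+\sum_i t_i=\pi-\beta .
\end{equation}

For a path $\gamma$ with left angles $\lambda_i$ and a constant $c\geq\pi$, define
\[
\Phi_c(\gamma)=\sum_i(c-\lambda_i)_+ .
\]
Call $\gamma$ {\em left-admissible} if all its right angles are at least $\pi$ and $\Phi_\pi(\gamma)<\pi$.
Define {\em right-admissible} symmetrically, and call $\gamma$ {\em admissible} if it is one or the other.
An admissible path has defect less than $\pi$. Hence its angles are positive and, by
Lemma~\ref{lem:bigon}, it is embedded.

\begin{lemma}\label{lem:drop}
Let $\gamma$ be left-admissible, with a subpath $avb$ whose left angle at $v$ is $\beta<\pi$. Let
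$\gamma'$ be obtained by replacing $avb$ with a shortcut. Then $\gamma'$ is left-admissible. If the new
vertices $w_i$ are all singular, then
\[
\Phi_{2\pi}(\gamma')\le\Phi_{2\pi}(\gamma)-\pi .
\]
\end{lemma}

\begin{proof}
Since $\Phi_\pi(\gamma)<\pi$, every other left angle of $\gamma$ exceeds $\pi-\beta$, which is at least
$\theta_a+\theta_b$. So the replacement lowers the left angles at $a$ and $b$ by $\theta_a$ and $\theta_b$
without reaching zero, and raises the right angles there. (At an endpoint of $\gamma$ there is no angle
to record.) The right angle at $w_i$ is $\pi+t_i$. Thus all right angles of $\gamma'$ are at least $\pi$.

Suppose that every $w_i$ has total angle at least $\pi+c$. Then its left angle is at least $c-t_i$, so it
contributes at most $t_i$ to $\Phi_c(\gamma')$. By \eqref{eq:shortcut},
\begin{equation}\label{eq:drop}
\Phi_c(\gamma')\le\Phi_c(\gamma)-(c-\beta)+\theta_a+\theta_b+\sum_it_i=\Phi_c(\gamma)-(c-\pi).
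\end{equation}
We may always take $c=\pi$, which shows that $\gamma'$ is left-admissible. If the $w_i$ are singular, we
may take $c=2\pi$.
\end{proof}

\subsection{Flips}

\begin{lemma}\label{lem:flip}
Let $avb$ be an edge path of a triangulation, with left angle $\beta\in(0,\pi)$ at $v$. Then some
triangulation with the same vertices contains a shortcut for $avb$ as an edge path. It retains every old
edge, except possibly edges that leave $v$ strictly inside this angle.
\end{lemma}

\begin{proof}
List the edges at $v$ in the angle, in order, as $[v,w_0],\dots,[v,w_k]$, with $w_0=a$ and $w_k=b$. The
$w_i$ are distinct by Lemma~\ref{lem:bigon}(2), so the triangles $vw_{i-1}w_i$ form a polygon. If its
angles at $w_1,\dots,w_{k-1}$ are all at least $\pi$, then $w_0\dots w_k$ is a shortcut.

Otherwise the angle at some such $w_i$ is less than $\pi$. All four angles of the quadrilateral
$vw_{i-1}w_iw_{i+1}$ are then less than $\pi$, since the one at $v$ is at most $\beta$ and those at
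$w_{i\pm1}$ are angles of triangles. Proposition~\ref{prop:fan} provides the diagonal
$[w_{i-1},w_{i+1}]$. Substitute it for $[v,w_i]$. This lowers $k$, and we finish by induction.
\end{proof}

\subsection{Straightening a path}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $p\ne q$ be points of $Z$. If $p$ is not a vertex of the leaf triangulation, use
Proposition~\ref{prop:fan} to join it to the vertices of the one or two triangles that contain it. Then do
the same for $q$. This gives a triangulation with vertex set $V=\Sigma\cup\{p,q\}$.

Consider triples $(\sT,\gamma,\sigma)$ in which $\sT$ is a triangulation with vertex set $V$, $\gamma$ is
an admissible edge path starting at $p$, and $\sigma$ is an edge path from the end of $\gamma$ to $q$.
Constant paths are allowed, so triples exist. Let $n$ be the least number of edges of $\sigma$ in any
triple, and call a triple {\em minimal} if it attains $n$. A minimal triple has two properties.
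\begin{enumerate}
\item[(a)] {\em No vertex of $\gamma$ other than the last lies on $\sigma$.} Since $\gamma$ is embedded,
such a vertex would not be the first vertex of $\sigma$. Cutting both paths there would lower $n$.
\item[(b)] {\em Every interior vertex of $\gamma$ is singular.} It is not $p$ because $\gamma$ is embedded,
and it is not $q$ by (a).
\end{enumerate}

Take a minimal triple. By symmetry we may assume that $\gamma$ is left-admissible. Suppose $\gamma$ has a
left angle less than $\pi$ at a vertex $v$, and apply Lemma~\ref{lem:flip} there to get a triangulation
$\sT'$ containing a shortcut. The path $\gamma$ visits $v$ only once and $\sigma$ misses $v$, so no edge of
either is lost. Let $\gamma'$ be the path that takes the shortcut. It is left-admissible by
Lemma~\ref{lem:drop}, so $(\sT',\gamma',\sigma)$ is again a minimal triple. By (b) for this triple, the new
vertices are singular. Hence
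\[
0\le\Phi_{2\pi}(\gamma')\le\Phi_{2\pi}(\gamma)-\pi .
\]
After finitely many such steps we reach a minimal triple in which $\gamma$ is a trail arc.

If $n>0$, transfer the first edge of $\sigma$ to the end of $\gamma$. By (a), this edge does not retrace
the last edge of $\gamma$. So the longer path has at most one angle less than $\pi$, and that angle is
positive. It is therefore admissible, which contradicts the choice of $n$. Thus $n=0$, and $\gamma$ is a
trail arc from $p$ to $q$.
\end{proof}

\subsection{Noncompact cone surfaces}\label{sect:cone}
Let $Z$ instead be the universal cover of a noncompact Euclidean cone surface with all cone angles at
least $2\pi+\epsilon$, where $\epsilon>0$. Suppose the surface is triangulated by saddle connections, with
the cone points as vertices. Formula \eqref{eq:GB} holds with $\pi\alpha(z)$ replaced by the excess angle
at $z$, so Lemma~\ref{lem:bigon} holds. Proposition~\ref{prop:fan} becomes plane geometry. The shortcuts of
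Lemma~\ref{lem:flip} enclose no cone points, so they satisfy \eqref{eq:shortcut}. The proof above now
applies with $\Phi_{\pi+\epsilon}$ in place of $\Phi_{2\pi}$, since by \eqref{eq:drop} this quantity drops by
at least $\epsilon$ at each step. So $Z$ is convex, which is the first of the two assertions of
\cite[Conjecture 1.9]{HVW}.

\section{Closed trails}\label{sect:closed}

\subsection{Deck transformations and axes}
Let $Z\to S$ be the PRU cover. It is a normal cover, branched to order two over the poles and nowhere else.
We refer to \cite[\S\S 3.1, 9.1]{HVW} for this construction, which serves only to turn
Theorem~\ref{thm:closed} into a statement about $Z$. Assume that $Z$ is convex. No triangulation is used in
this section.

Let $\delta$ be a deck transformation in a nontrivial, non-polar class. It preserves the orientation and
each $\sF_m$. It has no fixed point: such a point would lie over a pole, and $\delta$ would be the local
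involution there, which is polar.

A {\em periodic path} is a bi-infinite path with $v_{i+n}=\delta v_i$ for some $n\geq 1$ and all $i$. It is
an {\em axis} of $\delta$ if all its angles are at least $\pi$. The closed trails in the class of $\delta$
are exactly the projections of its axes.

\begin{lemma}\label{lem:one}
If $v$ and $\delta v$ are joined by a segment, then its translates under powers of $\delta$ form an axis.
\end{lemma}

\begin{proof}
The translates have the same slope, so the angles between them are multiples of $\pi$. If an angle were
zero, one of $[v,\delta v]$ and $[\delta v,\delta^2v]$ would contain the other. Then $\delta$ or
$\delta^{-1}$ would map an arc into itself and have a fixed point.
\end{proof}

\subsection{Existence of closed trails}

\begin{proposition}\label{prop:axis}
The transformation $\delta$ has an axis.
\end{proposition}

\begin{proof}
For periodic paths, define $\Phi_c$ and admissibility by summing over one period. Choose $p$ so that the
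trail arc from $p$ to $\delta p$ has as few singularities in its interior as possible. Write it as
$v_0\dots v_n$, where $v_1,\dots,v_{n-1}$ are these singularities, and extend it to a periodic path
$\gamma$. By Lemma~\ref{lem:one} we may assume $n\ge2$.

Within a period, only $v_n$ can have an angle less than $\pi$. If that angle were zero, the singularities
$v_{n-1}$ and $v_{n+1}=\delta v_1$ would coincide. Then $v_1\dots v_{n-1}$ would join $v_1$ to
$\delta v_1$, contrary to the choice of $p$. So $\gamma$ is admissible, say left-admissible.

Now suppose a left-admissible periodic path has a subpath $avb$ with left angle less than $\pi$. By
Lemma~\ref{lem:one}, it has at least two segments per period. By convexity there is a trail arc from $a$ to
$b$, and we take its interior vertices to be the singularities it passes through. It is a shortcut by
Lemma~\ref{lem:bigon}(3). Replace $avb$ and all its translates by this shortcut and its translates. The
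proof of Lemma~\ref{lem:drop} applies to one period. (If there are just two segments per period, then
$b=\delta a$, and the left angle there falls by $\theta_a+\theta_b$, which that proof allows.) So the new
path is left-admissible, and $\Phi_{2\pi}$ has dropped by at least $\pi$. After finitely many steps we reach
an axis.
\end{proof}

\subsection{Uniqueness of closed trails}

\begin{proposition}\label{prop:unique}
Let $\tau$ be an axis of $\delta$. If $\tau$ has an angle greater than $\pi$ on each side, then it is the
only axis. Otherwise, uncountably many axes are leaves.
\end{proposition}

\begin{proof}
Two axes that share a point $z$ share every $\delta^kz$, so they coincide by Lemma~\ref{lem:bigon}(2). Thus
distinct axes are disjoint.

Suppose $\tau$ has an angle of at least $\pi+t$ on each side, where $t>0$, and let $\tau'$ be another axis.
Join them by a trail arc $\sigma$ that meets each only at an endpoint. The deck group acts properly, so
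$\sigma$ and $\delta^N\sigma$ are disjoint for large $N$. Together with $N$ periods of $\tau$ and of $\tau'$,
they bound a polygon. At most four of its angles are less than $\pi$, and at least $N-1$ are at least
$\pi+t$. So \eqref{eq:GB} gives $2\pi\le4\pi-(N-1)t$, which fails for large $N$.

Now suppose that all angles on one side of $\tau$, say the left, equal $\pi$. Let $I$ be a segment leaving
$\tau$ perpendicularly to the left at a regular point $u$. Apply Lemma~\ref{lem:parallel} to $I$, $\delta I$
and the arc of $\tau$ from $u$ to $\delta u$. For $z\in I\smallsetminus\{u\}$ near $u$, one of the resulting
parallel segments starts at $z$ and one ends at $\delta z$. Either they are equal, or they are opposite sides
of a rectangle without singularities that has $z$ and $\delta z$ as opposite vertices. In both cases a
segment transverse to $I$ joins $z$ to $\delta z$, in the second case by Proposition~\ref{prop:fan}. By
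Lemma~\ref{lem:one} its translates form an axis. This axis is a leaf because $z$ is regular, and it meets
$I$ only at $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
A leaf triangulation of $S$ lifts to one of $Z$, which is then convex by Theorem~\ref{thm:convex}. Whenever
$Z$ is convex, Proposition~\ref{prop:axis} gives a closed trail in the class of $\delta$. If it is not
unique, Proposition~\ref{prop:unique} gives uncountably many disjoint axes that are leaves. Only countably
many of them contain a preimage of a pole, and the others project to closed leaves.
\end{proof}

\section{Questions}

A closed zebra surface with a singularity that is not a pole has a leaf triangulation exactly when no
cylinder contains closed trails of every slope \cite[Theorem 1.6]{HVW}. Our straightening procedure makes
sense for triangulations with infinitely many regular vertices, but $\Phi_{2\pi}$ need not decrease when the
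path catches on such vertices.

\begin{question}
Suppose the procedure fails to stop on the lift of such a triangulation of a closed zebra surface. Can one
extract from it directly a cylinder with closed trails of every slope?
\end{question}

\end{document}
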